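\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
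\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title{\bf Completeness and exact degeneracies of the\\ Bethe Ansatz solution of the $\tau_2$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periodic $\tau_2$-model at an odd root of unity is studied without assuming generic parameters. Every eigenvalue is shown to satisfy the inhomogeneous $T-Q$ relation, and the algebraic multiplicities are identified with those of the truncation identity, for all parameter values. The main result is the exact degeneracy. Under an explicit non-resonance condition, each eigenspace in a charge sector has dimension $2^r$, where $r$ is the number of complete strings shared by four explicit trigonometric polynomials. The condition cannot be dropped: every positive integer occurs as a degeneracy of a resonant chain.
\end{abstract}

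\section{Introduction}

The $\tau_2$-model \cite{BS} is the spin chain built on the cyclic solutions of the six-vertex Yang--Baxter relation. It underlies the chiral Potts model and contains the relativistic Toda chain at a root of unity. Its eigenvalues obey a truncation identity \cite{Tar,Bax}. Xu, Cao, Cui, Yang, Shi and Wang \cite{Xu} solved this identity by an inhomogeneous $T-Q$ relation and tested completeness numerically on two and three sites. For almost all parameters, separation of variables shows that the identity describes the spectrum exactly and that each eigenvalue has one eigenvector \cite{GIPS,GN}; see \cite{MNP} for the open chain. Li, Liu and Batchelor \cite{LLB} recently found the algebraic multiplicities for all couplings of a special case, the periodic Baxter--Fendley chain. The generic proof of simplicity needs the average of $\bB$ to have simple zeros at which the averages of $\bA$ and $\bD$ differ. This already fails for homogeneous chains. Multiplets of size $2^m$ are known at the superintegrable point, where there is a loop algebra symmetry \cite{ND,AYP}, but we know of no earlier rule for the degeneracies of a general cyclic representation.

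In this paper we give such a rule (Theorem \ref{thm2}). It allows multiple zeros, zeros at infinity and identically vanishing averages, and it uses no symmetry algebra. We also prove completeness of the $T-Q$ relation for all parameters (Theorem \ref{thm1}); the counting argument there is that of \cite{LLB}. The proof of Theorem \ref{thm2} combines Sklyanin's separated variables \cite{Skl} with exterior powers of the cokernel of Baxter's difference operator. Such exterior powers appear in Smirnov's work \cite{Smi}, and our use of them was suggested by Arinkin's formula for the Poincar\'e sheaf \cite{Ari}. One step uses the quantum coadjoint action of De Concini and Kac \cite{DK}; isospectral deformations of the Toda chain were studied in \cite{PS}.

Section 2 defines the model, and section 3 collects the known identities that we use. Section 4 states the results, and section 5 says what remains open. The proofs are in Appendices A, B and C.

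\section{Transfer matrix}

Let $p\ge3$ be odd, $\eta=2\pi i/p$, $q=e^{-\eta}$, $N\ge2$ and $n=N-1$. On $\C^p$ let $X|m\rangle=q^m|m\rangle$ and $Z|m\rangle=|m+1\rangle$, $m\in\Z_p$. As in \cite{Xu}, the $L$-operator at site $l$ is
\begin{equation}
L_l(u)=\begin{pmatrix}
e^ud_l^+X_l+e^{-u}d_l^-X_l^{-1}&(g_l^+X_l^{-1}+g_l^-X_l)Z_l\\
(h_l^+X_l^{-1}+h_l^-X_l)Z_l^{-1}&e^uf_l^+X_l^{-1}+e^{-u}f_l^-X_l
\end{pmatrix},
\end{equation}
where
\begin{equation}\label{con}
g_l^-h_l^-=f_l^-d_l^+,\qquad g_l^+h_l^+=f_l^+d_l^-.
\end{equation}
The parameters are complex and may vanish. They form an irreducible variety. On $\cH=(\C^p)^{\otimes N}$ put
\[
T(u)=L_N(u)\cdots L_1(u)=\begin{pmatrix}\bA(u)&\bB(u)\\ \bC(u)&\bD(u)\end{pmatrix},\qquad t(u)=\bA(u)+\bD(u).
\]
The matrix $T$ satisfies $R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)$, where $R(u)$ is the six-vertex matrix with weights $\sinh(u+\eta)$, $\sinh u$, $\sinh\eta$ \cite{BS}. This RTT relation uses only \eqref{con} and $XZ=e^{-\eta}ZX$, so it holds in the Weyl algebra for any $\eta$. It implies that each of $\bA,\bB,\bC,\bD,t$ is a commuting family, and that
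\begin{equation}\label{exch}
\begin{aligned}
\sinh(u-v)\bA(u)\bB(v)&=\sinh(u-v-\eta)\bB(v)\bA(u)+\sinh\eta\,\bB(u)\bA(v),\\
\sinh(u-v)\bD(u)\bB(v)&=\sinh(u-v+\eta)\bB(v)\bD(u)-\sinh\eta\,\bB(u)\bD(v),\\
\sinh(u-v)[\bC(u),\bB(v)]&=\sinh\eta\,\big(\bA(v)\bD(u)-\bA(u)\bD(v)\big).
\end{aligned}
\end{equation}
The charge $\cQ=\prod_lX_l$ commutes with $\bA$ and $\bD$, and $\cQ\bB=q\bB\cQ$. Its eigenspace $\cH^{(k)}$ with eigenvalue $q^k$ has dimension $p^n$. Eigenvalues and eigenspaces of $t$ always mean joint ones, for all $u$, within one sector $\cH^{(k)}$.

\section{Properties of the transfer matrix}

\subsection{Forms, strings and average values}

Put $x=e^u$ and $y=e^{-u}$. We regard a trigonometric polynomial of degree $m$ as a homogeneous \emph{form} in $x,y$. Let $V_m$ be the space of these forms and $V=\C[x,y]$. The \emph{extreme coefficients} $\varphi_+,\varphi_-$ of $\varphi\in V_m$ are those of $x^m,y^m$. Write
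\[
(\sigma\varphi)(u)=\varphi(u-\eta),\qquad \varphi_j=\sigma^j\varphi,\qquad \overline\varphi=\prod_{j\in\Z_p}\varphi_j .
\]
Thus $\sigma$ acts by $(x,y)\mapsto(qx,q^{-1}y)$, and $\overline\varphi$ is a form in $x^p,y^p$.

A \emph{string} is a nonzero form $\zeta=\mu x^p+\nu y^p$, up to a scalar. It is \emph{finite} if $\mu\nu\ne0$; its zeros are then $u_0+j\eta$ modulo $i\pi$, $j\in\Z_p$. The other two strings, $x^p$ and $y^p$, lie at infinity. We write $\ord_\zeta\varphi$ for the exponent of the largest power of $\zeta$ dividing $\varphi$, with $\ord_\zeta0=\infty$.

The operators $\bA,\bD$ have degree $N$, and $\bB,\bC$ have degree $n$. On $\cH^{(k)}$ the extreme coefficients of $\bA$ and $\bD$ are, respectively,
\[
\alpha_\pm=q^{\pm k}D^\pm,\quad \beta_\pm=q^{\mp k}F^\pm,\qquad\text{where}\quad D^\pm=\prod_ld_l^\pm,\quad F^\pm=\prod_lf_l^\pm .
\]
The quantum determinant $\bA(u)\bD(u-\eta)-\bB(u)\bC(u-\eta)$ is the scalar
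\begin{equation}\label{qdet}
\delta(u)=\prod_l\big(qd_l^+f_l^+e^{2u}+q^{-1}d_l^-f_l^-e^{-2u}-q^{-1}g_l^+h_l^--qg_l^-h_l^+\big).
\end{equation}
The averages $\cA=\overline\bA,\dots,\cD=\overline\bD$ are scalars \cite{Tar}, given by
\[
\cT=\begin{pmatrix}\cA&\cB\\ \cC&\cD\end{pmatrix}=\cL_N\cdots\cL_1,\qquad
\cL_l=\begin{pmatrix}(d_l^+x)^p+(d_l^-y)^p&(g_l^+)^p+(g_l^-)^p\\ (h_l^+)^p+(h_l^-)^p&(f_l^+x)^p+(f_l^-y)^p\end{pmatrix}.
\]
In homogeneous notation, $\det\cT=\cA\cD-(xy)^p\cB\cC=\overline\delta$.

\subsection{Fusion and truncation identity}

Let $\mathcal P_k$ be the $n$-dimensional affine space of forms $\Lambda\in V_N$ with $\Lambda_\pm=\alpha_\pm+\beta_\pm$. For $\Lambda\in\mathcal P_k$ define
\begin{equation}
G_j=\begin{pmatrix}\Lambda_j&-\delta_{j-1}\\1&0\end{pmatrix},\qquad \Psi=G_p\cdots G_1,\qquad K=\Psi_{21}.
\end{equation}
The form $K$ has degree $(p-1)N$. It is the tridiagonal determinant that gives the eigenvalue of the fused transfer matrix of spin $(p-1)/2$. The truncation identity \cite{BS,Tar,Bax} (see \cite[section 3.2]{Xu}) says that
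\begin{equation}\label{trunc}
\tr\Psi=\cA+\cD
\end{equation}
holds as an operator identity when $\Lambda$ is replaced by $t$. The identities of this section are polynomial in the parameters, so they hold for all values.

For every $\Lambda\in\mathcal P_k$, the extreme coefficients of $\tr\Psi$ are $\alpha_\pm^p+\beta_\pm^p$, and those of $K$ are $\sum_{j=0}^{p-1}\alpha_\pm^j\beta_\pm^{p-1-j}$. Hence
\begin{equation}\label{W}
xy\,W=\cA-\cD-\big[(\alpha_+-\beta_+)x^N+(\alpha_--\beta_-)y^N\big]K
\end{equation}
defines a form $W$ of degree $pN-2$.

\section{Eigenvalues and their multiplicities}

\subsection{Functional relation and $T-Q$ relation}

Both sides of \eqref{trunc} are $\sigma$-invariant and have the same extreme coefficients. So \eqref{trunc} is a system of $n$ polynomial equations on $\mathcal P_k$. Let $\fB_k$ be the quotient of $\C[\mathcal P_k]$ by these equations, and let $\fB_\Lambda$ be its local algebra at a solution $\Lambda$. The coefficients of $t$ make $\cH^{(k)}$ a $\fB_k$-module.

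Choose $a,d\in V_N$ with $a\,\sigma d=\delta$, and consider
\begin{equation}\label{TQ}
\Lambda Q=a\,\sigma Q+d\,\sigma^{-1}Q+F,\qquad F=\cA+\cD-\overline a-\overline d .
\end{equation}
This is the relation of \cite{Xu}, with their twist $e^{\pm\phi}$ absorbed into $a,d$ and their constant $c_k$ into $Q$. Evaluating it at the zeros of $Q$ gives their Bethe Ansatz equations. Define a $p\times p$ matrix $M$ by $(M\psi)_j=\Lambda_j\psi_j-a_j\psi_{j+1}-d_j\psi_{j-1}$, $j\in\Z_p$. Expansion gives
\begin{equation}\label{detM}
\det M=\tr\Psi-\overline a-\overline d .
\end{equation}

\begin{Theorem}\label{thm1}
The following hold for all parameters satisfying \eqref{con}.
\begin{enumerate}
\item[(i)] The eigenvalues of $t$ on $\cH^{(k)}$ are exactly the solutions $\Lambda\in\mathcal P_k$ of \eqref{trunc}. The generalized eigenspace of $\Lambda$ has dimension $\dim\fB_\Lambda$.
\item[(ii)] If $F\ne0$, every eigenvalue satisfies \eqref{TQ} with exactly one $Q\in V_{(p-1)N}$, namely $Q=\sum_j(\adj M)_{0j}$.
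\item[(iii)] If $F_+F_-\ne0$, all zeros of this $Q$ are finite. Conversely, if $\Lambda\in\mathcal P_k$ satisfies \eqref{TQ} with a form $Q$ divisible by at most one string, counted with multiplicity, then $\Lambda$ is an eigenvalue.
\item[(iv)] If $F=0$, then $\Lambda\in\mathcal P_k$ is an eigenvalue if and only if \eqref{TQ} has a nonzero form $Q$ as a solution.
\end{enumerate}
\end{Theorem}

The proof is in Appendix A.

\subsection{Degeneracies}

\subsubsection{Non-resonant case}

Call the chain \emph{non-resonant} if
\begin{enumerate}
\item[(a)] $D^+D^-\ne0$ or $F^+F^-\ne0$, and
\item[(b)] $\delta$ has only one distinct zero on each finite string on which all four entries of $\cT$ vanish.
\end{enumerate}
Condition (b) holds whenever $\cT$ vanishes nowhere. It also holds whenever no two distinct zeros of $\delta$ differ by a multiple of $\eta$. For an eigenvalue $\Lambda$ on $\cH^{(k)}$ put
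\begin{equation}
r_\zeta=\min\big(\ord_\zeta\cB,\ \ord_\zeta\cC,\ \ord_\zeta K,\ \ord_\zeta W\big),\qquad r(\Lambda)=\sum_\zeta r_\zeta ,
\end{equation}
where the sum includes the strings at infinity. On a finite string, $W$ may be replaced by $\cA-\cD$. So a finite string contributes exactly when $\cT$ is scalar on it and the fused eigenvalue $K$ vanishes at all of its $p$ points.

\begin{Theorem}\label{thm2}
For a non-resonant chain, every eigenvalue $\Lambda$ on $\cH^{(k)}$ has $r(\Lambda)\le N-1$ and
\[
\dim\{v\in\cH^{(k)}:\ t(u)v=\Lambda(u)v\ \text{for all }u\}=2^{r(\Lambda)} .
\]
The space of left eigenvectors has the same dimension.
\end{Theorem}

The proof is in Appendix B. Together with Theorem \ref{thm1}(i) and Nakayama's lemma, it gives the following.

\begin{Corollary}
For a non-resonant chain, $t$ acts by scalars on the generalized eigenspace of $\Lambda$ if and only if $\dim\fB_\Lambda=2^{r(\Lambda)}$. This space is isomorphic to the module $\fB_\Lambda$ if and only if $r(\Lambda)=0$. In particular, if (a) holds and $\cB,\cC,\cA-\cD$ have no common factor, then $\cH^{(k)}\cong\fB_k$. The conserved charges then generate a maximal commutative algebra on $\cH^{(k)}$, and each solution of \eqref{trunc} has exactly one eigenvector up to a scalar.
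\end{Corollary}

Theorem \ref{thm2} covers the relativistic Toda chain ($f_l^\pm=g_l^-=h_l^+=0$) for all nonzero values of the remaining parameters, since $\delta$ then has no finite zero. For a homogeneous chain $\cT=\cL_1^N$, so (b) can fail only on a string where $\cL_1$ is nilpotent and $\delta$ has two distinct zeros.

Here is a cyclic example with $r=1$. Take $p=3$, $N=2$, and on both sites $d^\pm=f^\pm=g^-=h^-=1$ and $g^+=1/h^+=\nu$, where $\nu/q+q/\nu=-5/4$. Then $\cA=\cD$, both $\cB$ and $\cC$ are nonzero multiples of $\cosh3u$, and $\delta=(2\cosh(2u-\eta)+5/4)^2$. For $\Lambda=4\cosh2u-11/4$, the form $K=\Lambda_1\Lambda_2-\delta_1$ is divisible by $\cosh3u$. In agreement with the theorem, the $3\times3$ matrix $t-\Lambda$ on $\cH^{(0)}$ has rank one.

\subsubsection{Resonant case}

One might hope that the power-of-two law holds for all nonzero parameters. It does not.

\begin{Proposition}\label{res}
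For every odd $p\ge3$ and every $m\ge1$ there is a chain with $N=2m$ sites and all parameters nonzero that has an eigenspace of dimension exactly $m$.
\end{Proposition}

The construction is in Appendix C.

\section{Conclusions}

The truncation identity determines the spectrum of the periodic $\tau_2$-model with its algebraic multiplicities, and the $T-Q$ relation reaches every eigenvalue. For non-resonant chains the number of eigenvectors can be read off from $\Lambda$, $\delta$, $\cT$ and the charge. Proposition \ref{res} shows that resonant chains obey a different rule, which we have not determined. Even $p$ is not treated here.

\appendix

\section{Proof of completeness}

(i) Let $\Lambda^\circ$ be $\Lambda$ with its extreme coefficients removed. The $n$ equations \eqref{trunc} have degree $p$. Their top-degree parts are the coefficients of $\overline{\Lambda^\circ}$, which do not involve the parameters and vanish together only at $\Lambda^\circ=0$. By B\'ezout's theorem, $\dim\fB_k=p^n$. Moreover, a monomial basis of the quotient by the top-degree parts is a basis of $\fB_k$, with structure constants polynomial in the parameters. So for fixed $u$ the characteristic polynomials of $t(u)$ on $\cH^{(k)}$ and of multiplication by $\Lambda(u)$ on $\fB_k$ both depend polynomially on the parameters.

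Take $f_l^\pm=g_l^\pm=h_l^\pm=0$ and $d_l^+=1$, with the $(d_l^-)^p$ distinct and nonzero. Then $t=\prod_l(xX_l+yd_l^-X_l^{-1})$ has $p^n$ distinct eigenvalues on $\cH^{(k)}$. This persists for nearby parameters, and these eigenvalues must exhaust the solutions of \eqref{trunc}. The two characteristic polynomials therefore agree on an open subset of an irreducible variety, hence everywhere. Choosing $u$ to separate the solutions proves (i).

(ii) Applying the powers of $\sigma$ to \eqref{TQ} gives $M(Q_j)_j=F\,(1,\dots,1)^T$. For an eigenvalue, $\det M=F$ by \eqref{detM}, so the unique solution is $\adj(M)(1,\dots,1)^T$. Since $\sigma$ shifts the indices of $M$ cyclically, its entries are the shifts of the stated form.

(iii) The extreme coefficients of \eqref{TQ} show that $Q_\pm\ne0$. For the converse, $\det M$ has the same extreme coefficients as $F$. Write $F/\det M=P/P'$ in lowest terms, with $P,P'$ forms in $x^p,y^p$. Then $P'Q=P\sum_j(\adj M)_{0j}$, so $P$ divides $Q$. Thus $P$ and $P'$ have degree at most one in $x^p,y^p$. Since $P/P'=1$ at both infinities, $P=P'$. This is \eqref{trunc}.

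(iv) A nonzero solution gives $\det M=0$, which is \eqref{trunc}. Conversely, let $\psi\neq0$ be a null vector of $M$ whose entries are forms of equal degree. Then $\sum_j\sigma^{-j}(x^c\psi_j)$ solves \eqref{TQ}, and it is nonzero for some $c\in\{0,\dots,p-1\}$. \qed

\section{Proof of the non-resonant case}

\subsection{Reductions}

We compute the dimension of
\[
E=\cH^{(k)}\Big/\sum_u\big(t(u)-\Lambda(u)\big)\cH^{(k)},
\]
which is dual to the left eigenspace. This suffices: reversing the chain and substituting $(g^\pm,h^\pm)\to(q^{\pm1}h^\pm,q^{\mp1}g^\pm)$ transposes $t$ and $\cT$ and preserves $\delta$ and $r$.

The substitution $d^\pm\leftrightarrow f^\pm$, $g^\pm\leftrightarrow h^\mp$, combined with $|m\rangle\to|-m\rangle$, exchanges $\bA$ with $\bD$, $\bB$ with $\bC$, and $k$ with $-k$. It also preserves $\delta$ and $r$. Two cases remain:
\[
\text{Case I: }\ \cB\ne0;\qquad\qquad\text{Case II: }\ \cB=\cC=0,\quad D^+D^-\ne0 .
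\]

\begin{Lemma}\label{flow}
In Case I we may assume that $\delta$ has exactly one distinct zero on every string that divides $\cA$, $\cB$ and $\cD$.
\end{Lemma}

\begin{proof}
Rescaling $X_l\to\xi_lX_l$, $Z_l\to\theta_lZ_l$ amounts to a change of parameters that preserves \eqref{con} and $\delta$. Fix $w$ with $\cB(w)\ne0$ and put $c=\tr\cT(w)$, a Laurent polynomial in the $\xi_l^p,\theta_l^p$. We follow the Hamiltonian flow of $c$ for the bracket $\{\xi_l,\theta_l\}=\xi_l\theta_l$. Since $c$ is invariant under a common rescaling of the $\theta_l$, the flow fixes $\prod\xi_l$, and hence $D^\pm$ and $F^\pm$.

In the Weyl algebra with crossing parameter $\eta'$ near $\eta$, let $\tilde c$ be $\tr\Psi(w)$ with $\Lambda$ replaced by $t$. It commutes with $t(u)$ and $\cQ$. Expand in ordered monomials. By \eqref{trunc}, applied for all $\xi,\theta$, we have $\tilde c=c(X,Z)+(\eta'-\eta)c_1+\cdots$. If $p$ divides $i$ and $j$, then to first order
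\[
[X^iZ^j,X^{i'}Z^{j'}]=(\eta'-\eta)(ji'-ij')X^{i+i'}Z^{j+j'}.
\]
So the first-order part of $[\tilde c,t]=0$ reads $\{c,t\}=[c_1,t]$. The flow therefore conjugates $t(u)$ by an operator commuting with $\cQ$, and it preserves $\dim E$.

The matrix $\cL_l$ is an $L$-operator in the commuting variables $\xi_l^p,\theta_l^p$, with spectral parameter $pu$. The first-order part of the RTT relation at $\eta'=0$ thus gives, after rescaling time,
\[
\sinh p(u-w)\,\dot\cT(u)=\left[\cT(u),\begin{pmatrix}\cosh p(u-w)\,\cA(w)&\cB(w)\\ \cC(w)&\cosh p(u-w)\,\cD(w)\end{pmatrix}\right].
\]
In particular, in homogeneous notation,
\[
\sinh p(u-w)\,\dot\cA=(xy)^p\big(\cC(w)\cB-\cB(w)\cC\big),\qquad \dot\cD=-\dot\cA .
\]
Also $\dot K=0$. By \eqref{W}, the four forms $\cB,\cC,K,W$ obey a linear system whose coefficients are regular off the string through $w$, including at infinity. Their common zeros are preserved with multiplicities. Since $\cB(w)\ne0$, the number $r$ is constant for small time.

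A string dividing $\cA,\cB,\cD$ divides $\tr\cT$ and $\det\cT$. These are conserved, and by (a) their common strings are finite and finite in number. Suppose one of them carries two distinct zeros of $\delta$ and initially divides $\cA,\cB,\cD$. By (b), $\cC\ne0$ on it, so $\dot\cA\ne0$ on it. The claim therefore holds at every small nonzero time.
\end{proof}

\subsection{A realization by difference operators}

In Case II put $V'=V$. In Case I choose a finite string $\ell$ not dividing $\cB$ and put $V'=V/(\ell-1)$, graded by degree modulo $p$. This is the ring of functions on the smooth curve $\ell=1$. It is free over $\C[z]$, $z=x^p$, with basis $x^iy^j$, $0\le i,j<p$. The strings other than $\ell$ are the points of the $z$-line, and $\cB$ is a polynomial of degree $n$ in $z$.

Let $\cS_m$ be the symmetric part of $(V'_m)^{\otimes n}$, written in the variables $P_i=(x_i,y_i)$. The ring $\cS=\bigoplus_m\cS_m$ is generated by the coefficients of
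\[
b(x,y)=\prod_{i=1}^n(xy_i-yx_i).
\]
In Case II it is the polynomial ring in these coefficients.

Let $a,d\in V'_N$. In Case I, $a_\pm$ are defined by $a=a_+x^N$ on $y=0$ and $a=a_-y^N$ on $x=0$, and similarly for $d$. For $\varphi\in\cS_m$ define forms $\hat A\varphi$ and $\hat D\varphi$ of degree $N$ in $(x,y)$ by the $n+2$ conditions
\begin{equation}\label{model}
\begin{aligned}
\hat A(P_i)\varphi&=a(P_i)\,\sigma_i\varphi,&\hat A_\pm\varphi&=q^{\pm m}a_\pm\varphi,\\
\hat D(P_i)\varphi&=d(P_i)\,\sigma_i^{-1}\varphi,\qquad&\hat D_\pm\varphi&=q^{\mp m}d_\pm\varphi .
\end{aligned}
\end{equation}
The prescribed values agree whenever two interpolation nodes coincide. So the Lagrange formula has no poles, and its coefficients lie in $\cS_m$.

\begin{Lemma}\label{wedge}
Suppose $\Lambda_\pm=q^{\pm m}a_\pm+q^{\mp m}d_\pm$, and let $U_m$ be the cokernel of
\[
\nabla=(xy)^{-1}(\Lambda-a\sigma-d\sigma^{-1}):\ V'_m\to V'_{m+n-1}.
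\]
Multiplication by $\Delta=\prod_{i<j}(x_iy_j-y_ix_j)$ identifies the quotient of $\cS_m$ by the images of the coefficients of $\Lambda-\hat A-\hat D$ with $\bigwedge^nU_m$.
\end{Lemma}

\begin{proof}
We have $\Delta\cS_m=\bigwedge^nV'_{m+n-1}$. Write $\Lambda-\hat A-\hat D=xy\sum_{j=0}^{n-1}x^jy^{n-1-j}H_j$. By \eqref{model}, $\sum_jx_i^jy_i^{n-1-j}H_j\varphi=\nabla_i\varphi$, where $\nabla_i$ acts on $P_i$. By Cramer's rule, $\Delta H_j\varphi$ is a nonzero constant times the antisymmetrization of $\nabla_1(\varphi\,C_j)$. Here $C_j$ is the $(1,j)$ cofactor of the matrix $(x_i^jy_i^{n-1-j})$. It remains to show that
\[
\sum_j\cS_mC_j=V'_m\otimes\textstyle\bigwedge^{n-1}V'_{m+n-1}.
\]
For $V'=V$ the sum is direct, since permuting the variables in a relation gives a null vector of the nonsingular cofactor matrix. The dimensions $n\binom{m+n}{n}$ and $(m+1)\binom{m+n}{n-1}$ agree. The statement for $V/(\ell-1)$ follows by lifting to large degree.
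\end{proof}

In Case II let $\fm\subset\cS$ be generated by the coefficients of $\overline b=\prod_i(x^py_i^p-y^px_i^p)$. In Case I let $\fm$ be generated by the elementary symmetric polynomials in $z_1,\dots,z_n$ minus their values at the zeros of $\cB$. The operators $\hat A,\hat D$ commute with these generators, so they act on $\cM=\cS/\fm$.

We have $\dim\cM=p^N$. In Case II this is B\'ezout's theorem. In Case I, $\cS$ is the ring of invariants in $(V')^{\otimes n}$ of a finite group of order $n!\,p^{n-1}$. It is thus a projective module of rank $p^N$ over the symmetric polynomials in the $z_i$.

\begin{Lemma}\label{iso}
For suitable $a,d$ there is an isomorphism $\cM\to\cH$ carrying $\hat A+\hat D$ to $t$, and carrying degree $m$ to charge $m+k_0$ for a fixed $k_0$.
\end{Lemma}

\begin{proof}[Proof in Case I]
\emph{Step 1: choice of $a,d$.} Over a small disc around each zero of $(xy)^p\cB$ in the $z$-line, we choose holomorphic functions $a,d$ of degree $N$ on the curve. Over a finite string, such a function is an arbitrary $p$-tuple $a_j$ of functions on one sheet. There are two types of string.

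\emph{Type 1: $\cA$ or $\cD$ does not vanish}, say $\cA$. Choose $a$ with $\overline a=\cA$ and put $d=\sigma^{-1}(\delta/a)$, so that $\overline d=\cD-(xy)^p\cB\cC/\cA$. At a finite string take $a_0=\cA$ and $a_j=1$ for $j\ne0$. At $y=0$ take $a=D^+x^N\big(\cA/(D^+x^N)^p\big)^{1/p}$, with the root equal to $1$ at $y=0$, and proceed likewise at $x=0$.

\emph{Type 2: both vanish.} The string is finite by (a). By Lemma \ref{flow} we may number it so that $\delta_j\ne0$ for $j\ne0$. Put $a_j=1$ and $d_{j+1}=\delta_j$ for $j\ne0$, and put $a_0=\cA$ and $d_1=\cD/\prod_{j\ne0}\delta_j$.

In both types,
\begin{equation}\label{cong}
a\,\sigma d\equiv\delta,\qquad\overline a\equiv\cA,\qquad\overline d\equiv\cD\pmod\cB ,
\end{equation}
and $a_\pm=D^\pm$, $d_\pm=F^\pm$. By Hermite interpolation, choose $a,d\in V'_N$ congruent to these functions modulo $(xy)^p\cB$. The same formulas apply to nearby parameters and depend continuously on them. So does a constant $\kappa$ with $\kappa^p\,\overline b=\cB$ in $\cM$.

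\emph{Step 2: generic parameters.} Suppose $\cB$ has $n$ simple finite zeros, at which $\cA\ne0$. This condition is Zariski open. It is nonempty, since it holds for $\cL_l=\left(\begin{smallmatrix}2\cosh pu&1\\-1&0\end{smallmatrix}\right)$, where $\cB=\sinh Npu/\sinh pu$ and $\det\cT=1$. Now $\cM$ is the algebra of functions on the $p^N$ forms $\gamma=\kappa b$ with $\overline\gamma=\cB$.

Take a left eigenvector $\langle\gamma|$ of $\bB$, and let $P_i$ be the zeros of its eigenvalue $\gamma$. Define
\[
\langle\sigma_i\gamma|=\langle\gamma|\bA(P_i)/a(P_i),\qquad\langle q\gamma|=\langle\gamma|\cQ ,
\]
and iterate. By \eqref{exch} these vectors have the indicated $\bB$-eigenvalues. The operations commute, and by \eqref{cong} each has order $p$. We obtain $p^N$ nonzero vectors with distinct eigenvalues, hence a basis. The quantum determinant and \eqref{cong} give $\langle\gamma|\bD(P_i)=d(P_i)\langle\sigma_i^{-1}\gamma|$. Comparison with \eqref{model} yields a graded isomorphism $\Phi:\cM\to\cH$ carrying $\hat A,\hat D,\kappa b$ to $\bA,\bD,\bB$.

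\emph{Step 3: passage to the limit.} Approach the given parameters by generic ones. The spaces $\cM$ form a vector bundle on which these operators act continuously. Normalizing $\Phi$ and taking a convergent subsequence, we obtain a nonzero graded intertwiner $\Phi$ at the given parameters. Its kernel is $I/\fm$ for a proper graded ideal $I\subset\cS$ stable under $\hat A$ and $\hat D$. It remains to prove that $I=\fm$.

\emph{Step 4: irreducibility.} Put $J=I\,(V')^{\otimes n}$. Averaging over the finite group gives $J\cap\cS=I$. Let $\rho$ act on $V'_m$ by $q^m$. In each variable, $J$ is stable under multiplications, under $\rho$, and under
\[
a\sigma,\qquad d\sigma^{-1},\qquad y^{-1}(a\sigma-a_+x^N\rho),
\]
together with the three analogues of the last operator for $x=0$ and for $d$. Indeed, by \eqref{model} these operators act on $I$ as combinations of coefficients of $\hat A,\hat D$, and they obey twisted Leibniz rules.

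These operators are $\C[z]$-linear. We claim that they act irreducibly on $V'/\zeta V'$ for each string $\zeta$ dividing $\cB$. For finite $\zeta$ this is the space of functions on $p^2$ points. In both types, $\rho$, $a\sigma$ and $d\sigma^{-1}$ connect any point to any other. For $\zeta=y^p$, a nonzero $\rho$-stable ideal is generated by some $y^j$ with $j<p$. If $a_+\ne0$, the last operator displayed sends $y^j$ to $a_+(q^{-j}-q^j)x^Ny^{j-1}+\cdots$, which forces $j=0$. The other cases at infinity are the same.

By Burnside's theorem and Nakayama's lemma, the operators generate all $\C[z]$-linear endomorphisms of $V'/\cB V'$. Since $\cB(z_i)\in J$, it follows that $J=J_0\,(V')^{\otimes n}$, where $J_0=J\cap\C[z_1,\dots,z_n]$.

Let $\varphi\in J_0$. Write $\varphi=\sum_c\psi_c\varphi_c$, with $\varphi_c\in I$ homogeneous and $\psi_c$ of the opposite degree in every variable. Let $s_{ij}$ exchange $P_i$ and $P_j$. Then $\psi_c-s_{ij}\psi_c$ is divisible by $x_iy_j-y_ix_j$, so $J$ contains
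\[
\frac{z_i-z_j}{x_iy_j-y_ix_j}\cdot\frac{\varphi-s_{ij}\varphi}{z_i-z_j}.
\]
The first factor is a nonzero multiple of $\sum_{c=0}^{p-1}(x_iy_j)^c(y_ix_j)^{p-1-c}$, a sum of distinct basis monomials. Hence the second factor lies in $J_0$. Multiplications and divided differences generate all endomorphisms of $\C[z_1,\dots,z_n]$ over the symmetric polynomials \cite{Dem}. So $J_0$ is generated by symmetric polynomials. It is proper and contains the generators of $\fm$, which define a maximal ideal of the symmetric polynomials. Therefore $I=\fm$.
\end{proof}

\begin{proof}[Proof in Case II]
Consider $\cH$ as a module for the algebra generated by the entries of $T$. The coefficients of $\bC$ commute, and they are nilpotent because $\cC=0$. By the RTT relation, $\bA$ and $\bD$ preserve their common kernel and commute on it. So every composition factor has a vacuum $\Omega$, with $\bC\Omega=0$, $\bA\Omega=a\Omega$ and $\bD\Omega=d\Omega$. Here
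\[
\overline a=\cA,\qquad\overline d=\cD,\qquad a\,\sigma d=\delta,\qquad a_+a_-=D^+D^-.
\]
These equations determine the zeros of $a$. On a string dividing $\cA$ but not $\cD$, they are the zeros of $\delta$. On a string dividing both, they all lie at the single zero of $\delta$, by (b). Thus $a$ is fixed up to a factor $c$ with $c^p=c^2=1$, so $a$ and $d$ are unique. An irreducible module with a vacuum is determined by $a$ and $d$. Hence all composition factors are isomorphic.

There is only one factor, because $\bA$ has an eigenvalue of algebraic multiplicity one. To see this, set $f_N^\pm=h_N^\pm=0$, so that $t$ becomes $\bA$ and \eqref{trunc} becomes $\overline\Lambda=\cA$. Choose a solution whose zeros on each string lie at one point. Multiplying it by a $p$th root of unity arranges $\Lambda_+\Lambda_-=D^+D^-$, so it lies in exactly one $\mathcal P_k$. The linearized equation is $\sum_j\sigma^j(\dot\Lambda/\Lambda)=0$. The poles of different terms cannot cancel, so $\dot\Lambda/\Lambda$ is constant, hence zero. Theorem \ref{thm1}(i) gives multiplicity one.

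So $\cH$ is irreducible. By \eqref{exch}, the map $\cS\to\cH$, $\varphi\mapsto\varphi(\bB)\Omega$, is onto. It kills $\fm$, and so induces an isomorphism $\cM\to\cH$. The operators $\hat A,\hat D,b$ satisfy the first two relations in \eqref{exch}: the two sides have degree $N+1$ in $u$ and agree at the $P_i$, at $u=v$ and at both infinities. Since $\hat A1=a$ and $\hat D1=d$, the isomorphism carries $\hat A,\hat D$ to $\bA,\bD$. Finally, $k_0$ is the charge of $\Omega$.
\end{proof}

\subsection{Local structure of the Baxter operator}

Fix a string $\zeta$, dividing $\cB$ in Case I and arbitrary in Case II. In both cases it has type 1 or 2 as defined above. Let $\ep$ be a local coordinate at $\zeta$ on the line $(x^p:y^p)$. Then $\nabla$ is a $p\times p$ matrix over $O=\C\{\ep\}$. In Case I we use the holomorphic $a,d$ of Step 1, which does not change $\nabla$ modulo $\cB$. Put $s=\ord_\zeta\cB$ and $s'=\ord_\zeta\cC$.

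\begin{Lemma}\label{local}
The cokernel of $\nabla$ is $O/\ep^{e_1}\oplus O/\ep^{e_2}$ with $0\le e_1\le e_2\le\infty$. In type 1, $e_1+e_2=s+s'$ and $\min(e_1,s,s')=r_\zeta$. In type 2, $e_1=r_\zeta=0$ and $e_2\ge s$.
\end{Lemma}

\begin{proof}
At a finite string, $\nabla$ is the matrix $M$ of section 4.1 up to units.

In type 2, $\det M\equiv0$ modulo $\cB$ by \eqref{detM} and \eqref{cong}. At $\ep=0$ we have $a_0=d_1=0$, so $M$ is a singular tridiagonal matrix with nonzero off-diagonal entries. It has corank one. Its leading minor $K$ of order $p-1$ is nonzero, by the three-term recursion for leading minors. This proves the claim.

In type 1, suppose $\overline a=\cA$ is a unit; otherwise transpose $M$ and use $d$. By \eqref{detM}, $\det M=(xy)^p\cB\cC/\cA$. The substitution $\chi_j=a_0\cdots a_{j-1}\psi_j$ turns $M\psi=0$ into the recursion with matrices $G_j$ and boundary condition $\chi_{j+p}=\cA\chi_j$. So row and column operations reduce $M$ to $1_{p-2}\oplus(\Psi-\cA)$.

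Write $\Psi=\left(\begin{smallmatrix}\pi&-\delta K_1\\K&\pi'\end{smallmatrix}\right)$. Modulo the $K_j$, the identity $(\sigma\Psi)G_1=G_1\Psi$ gives $\pi\equiv\sigma\pi'$. Since $\pi+\pi'$ is $\sigma$-invariant, $\sigma(\pi-\pi')\equiv\pi'-\pi$. As $p$ is odd, $\pi\equiv\pi'$, and hence $\Psi-\cA\equiv(\cD-\cA)/2$. The $K_j$ are themselves principal minors of $M$. Therefore
\begin{equation}\label{minors}
\text{the minors of $M$ of order $p-1$ generate the ideal }(K_0,\dots,K_{p-1},\cA-\cD).
\end{equation}
This proves the lemma at finite strings.

Now let $\zeta=y^p$; the other end is symmetric. Divide by powers of $x$, and put $\xi=y/x$, $\ep=\xi^p$, $\omega=q^{-2}$. Then $\nabla=\xi^{-1}\sM$ on $\C\{\xi\}$, where $\sM=\Lambda-a\sigma-d\sigma^{-1}$ and $\sigma\xi=\omega\xi$. We absorb the factors $q^{\pm m}$, so that $a(0)=\alpha$ and $d(0)=\beta$, with $\alpha=\alpha_+$ and $\beta=\beta_+$. Away from $\ep=0$ the operator $\sM$ is represented by $M$, so $\det\nabla=\det M/\ep$ has order $s+s'$. Also
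\[
\sM\xi^i=\mu_i\xi^i+O(\xi^{i+1}),\qquad\mu_i=(1-\omega^{-i})(\beta-\alpha\omega^i).
\]
If $\mu_1,\dots,\mu_{p-1}$ are nonzero, then $e_1=0$. In that case $K(0)=\prod_{i=1}^{p-1}(\beta-\alpha\omega^i)\ne0$, so $r_\zeta=0$ too. Otherwise exactly one of them, $\mu_{i_0}$, vanishes. Then $\beta=\omega^{i_0}\alpha\ne\alpha$, and $\nabla$ has corank at most two at $\ep=0$.

Fix an integer $e$ with $1\le e\le\min(s,s')$. We must show that $e_1\ge e$ if and only if $\ep^e$ divides $K$ and $W$. Write $\adj\sM=\sum_j\kappa_j\sigma^j$; the shifts of the $\kappa_j$ are the cofactors of $M$. Since $\adj\nabla=(\adj\sM)\,\xi/\ep$, the first condition says that $\adj\sM$ maps $\xi\,\C\{\xi\}$ into $\ep^{e+1}\C\{\xi\}$. Applied to $\xi,\dots,\xi^p$, it implies that $\ep^e$ divides all $\kappa_j$. By \eqref{minors}, so does the second condition. We may therefore assume this and put $\sN=\ep^{-e}\adj\sM$.

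Modulo $\ep$, both $\sM$ and $\sN$ are triangular in the basis $1,\xi,\dots,\xi^{p-1}$, and $\sM\sN=\sN\sM=0$. So the diagonal entries $\nu_i$ of $\sN$ vanish for $i\ne0,i_0$. The first condition says that $\sN$ kills $\xi,\dots,\xi^{p-1}$, and this is equivalent to $\nu_{i_0}=0$. Indeed, if $\nu_{i_0}=0$, then $\sN\xi^{i_0}$ has order greater than $i_0$ and is killed by $\sM$, so it is zero. And $\xi^{i_0}$, together with the $\sM\xi^i$ for $i\ne0,i_0$, spans the multiples of $\xi$.

Finally, taking traces over $O$,
\[
\tr\adj\sM=\sum_jK_j,\qquad\tr\big[(a\sigma-d\sigma^{-1})\adj\sM\big]=p(\overline a-\overline d).
\]
The second identity is the derivative of \eqref{detM} under $(a,d)\to(e^\phi a,e^{-\phi}d)$. We have $\overline a-\overline d\equiv\cA-\cD$ modulo $\ep^{e+1}$. Dividing by $\ep^e$ and setting $\xi=0$ gives
\[
p\,K/\ep^e=\nu_0+\nu_{i_0},\qquad p\,(\cA-\cD)/\ep^e=(\alpha-\beta)(\nu_0-\nu_{i_0}).
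\]
By \eqref{W}, $\xi W/\ep^e$ has the value $-2(\alpha-\beta)\nu_{i_0}/p$ at $\xi=0$. So the second condition is also equivalent to $\nu_{i_0}=0$.
\end{proof}

\subsection{Counting eigenvectors}

\emph{Case I.} By Lemmas \ref{wedge} and \ref{iso}, $E$ is the quotient of $\bigwedge^nU_k$ by the generators of $\fm$. Since $\cB(z_i)$ lies in the ideal they generate, we may replace $U_k$ by $U_k/\cB U_k=\bigoplus_\zeta U_\zeta$. The relations say that, for every polynomial $\varphi$, the operator $\sum_i\varphi(z_i)$ equals the sum of $\varphi$ over the zeros of $\cB$. The idempotents of $\C[z]/(\cB)$ select the summand $\bigotimes_\zeta\bigwedge^{\ord_\zeta\cB}U_\zeta$, and the remaining relations act on one factor at a time. Thus $E=\bigotimes_\zeta E_\zeta$, where $E_\zeta$ is the quotient of $\bigwedge^sU_\zeta$ by the power sums $\sum_i\ep_i^c$, $c\ge1$.

By Lemma \ref{local}, $U_\zeta=O/\ep^{c_1}\oplus O/\ep^{c_2}$ with $c_i=\min(e_i,s)$. Moreover
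\[
c_1+c_2-s=r_\zeta ,
\]
as one sees by treating $e_2\ge s$ and $e_2<s$ separately. Decompose
\[
\textstyle\bigwedge^sU_\zeta=\bigoplus_j\bigwedge^j(O/\ep^{c_1})\otimes\bigwedge^{s-j}(O/\ep^{c_2}),\qquad s-c_2\le j\le c_1 .
\]
By the bialternant formula, $\bigwedge^j(O/\ep^c)$ is the ring of symmetric functions modulo the span of those Schur functions whose diagrams do not fit in $j$ rows and $c-j$ columns. Setting the total power sums to zero identifies the two rings through the involution that negates every power sum. Up to sign, this involution transposes diagrams \cite[I.3]{Mac}. So the $j$th summand contributes the number of diagrams with at most $\min(j,c_2-s+j)=c_2-s+j$ rows and at most $\min(c_1-j,s-j)=c_1-j$ columns. Therefore
\[
\dim E_\zeta=\sum_{j=s-c_2}^{c_1}\binom{r_\zeta}{c_1-j}=2^{r_\zeta}.
\]
This gives $\dim E=2^r$, and $r\le n$ because $\cB$ has $n$ string factors.

\emph{Case II.} Let $0\le m_0<p$ with $m_0\equiv k-k_0$. The maps $\nabla$ in degrees $m=m_0+pc$ define a map of rank $p$ vector bundles on the line $(x^p:y^p)$. Its twist by $\mathcal O(c)$ has $V_m\to V_{m+n-1}$ as its map on sections.

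By Lemma \ref{local}, $e_2=\infty$ and $e_1=r_\zeta$ everywhere. At a string dividing $\cA$ we have $r_\zeta=0$, since either the string has type 2 or $\cA-\cD\ne0$ on it. So the generic corank is one. The kernel is $\mathcal O(-c_0)$ with $c_0\ge0$, and the cokernel is the sum of a line bundle and a torsion sheaf $\Theta$ of length $r$.

For $0\le c<c_0$ we have $\dim U_m=n-1$, so $\bigwedge^nU_m=0$. For $c\ge c_0$ the twisted kernel and image have no first cohomology. So $U_m$ is the space of sections of the twisted cokernel, and it has dimension $n+c-c_0$. In particular $r\le n$, and the line bundle contributes $n-r+c-c_0$ sections. Dividing by the Vandermonde determinant in $n-j$ variables, we obtain
\[
\textstyle\bigoplus_{m}\bigwedge^nU_m=\bigoplus_{j=0}^r\C[b']\otimes\bigwedge^j\Theta .
\]
Here $\C[b']$ is the polynomial ring in the coefficients of a general form $b'$ of degree $n-j$ in $x^p,y^p$, and its part of degree $c-c_0-r+j$ occurs for the given $c$.

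On the $j$th summand, $\overline b$ acts as $b'b''$, where $b''$ is a form of degree $j$ whose coefficients are commuting operators on $\bigwedge^j\Theta$. Its value at a point outside the support of $\Theta$ is invertible. Expanding around that point shows that the coefficients of $b'b''$ and those of $b'$ generate the same ideal. By Lemmas \ref{wedge} and \ref{iso}, $E\cong\bigoplus_j\bigwedge^j\Theta$, which has dimension $2^r$. This completes the proof of Theorem \ref{thm2}. \qed

\section{Proof of the resonant case}

For $l=1,\dots,2m$ and $\kappa\ne0$, take
\[
d_l^+=1,\quad d_l^-=(-1)^l,\quad f_l^+=\kappa,\quad f_l^-=-(-1)^l\kappa,\quad h_l^\pm=\pm q^{\mp1},
\]
and determine $g_l^\pm$ from \eqref{con}. The lower left entry of $L_l$ kills $|0\rangle$, and the upper right entry sends it to $2(-1)^l\kappa|1\rangle$. The diagonal entries act on $|0\rangle$ by $(2\sinh u,\,2\kappa\cosh u)$ for odd $l$, and by $(2\cosh u,\,2\kappa\sinh u)$ for even $l$.

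For one pair $L_2L_1$, the vector $\Omega=|0\rangle\otimes|0\rangle$ is a vacuum with eigenvalues $2\sinh2u$ and $2\kappa^2\sinh2u$. Both vanish at $u=0$. The vector $\Omega'=\bB(0)\Omega$ is nonzero and has charge one. By \eqref{exch} it is a second vacuum, with eigenvalues $4\cosh u\sinh(u-\eta)$ and $4\kappa^2\cosh u\sinh(u+\eta)$. Placing $\Omega'$ on one of the $m$ pairs and $\Omega$ on the others gives $m$ independent eigenvectors in $\cH^{(1)}$, all with eigenvalue
\[
\Lambda=4\cosh u\,(2\sinh2u)^{m-1}\big[\sinh(u-\eta)+\kappa^{2m}\sinh(u+\eta)\big].
\]
At $\kappa=0$ the transfer matrix is diagonal, with entries
\[
\prod_{l\ \mathrm{odd}}2\sinh(u-m_l\eta)\prod_{l\ \mathrm{even}}2\cosh(u-m_l\eta),\qquad m_l\in\Z_p .
\]
Since $p$ is odd, the $2p$ possible factors have distinct zeros, so $\Lambda|_{\kappa=0}$ occurs exactly $m$ times. For small $\kappa\ne0$ the algebraic multiplicity of $\Lambda$ is therefore at most $m$, and its eigenspace has dimension exactly $m$. \qed

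\end{document}
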